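# Exact stability regions of ordered adlayers in lattice-gas models of electrosorption

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine exactly when the ordered adlayers in two lattice-gas models of electrosorption are ground states, with no restriction on the unit cells of competing structures. For urea on Pt(100), with the interaction energies fitted by Rikvold *et al.*, the c(2×4) region is an explicit polygon in the plane of electrochemical potentials. One of its sides borders a structure that is missing from the published diagram. For (bi)sulfate on Rh(111) we allow arbitrary pair interactions through fourth neighbors, an arbitrary trio interaction, and competing ideal hydrogen. The (√3×√7) adlayer is a ground state if and only if seven linear inequalities hold. In both models we prove that the direct replacement of the hydrogen monolayer by the ordered adlayer is a first-order transition at sufficiently low temperature, and we obtain the limiting shape of the voltammetric peak.

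## 1 Introduction

Rikvold *et al.* [1] explained the sharp voltammetric peaks of urea on Pt(100) and of (bi)sulfate on Rh(111) by lattice-gas models in which an ordered adlayer displaces hydrogen. Their evidence, and that of later studies [2–4], consists of energy comparisons among candidate structures, followed by Monte Carlo simulation. Related models with bridge-bonded adsorbates have also been simulated [5]. A candidate list cannot show that no better structure exists. For example, Ref. [3] used the same form of sulfate interactions and retained 44 phases with cells up to 3×3, yet Ref. [4] reports that three phases had been overlooked.

Exact ground states of triangular lattice gases have been obtained for pair interactions through third neighbors [6,7], and through second neighbors with a three-particle term [8]. Computer algorithms can certify ground states at given parameter values [9]. Recent crystallization theorems treat large classes of hard-core models [10,11]. To our knowledge, none of this work gives the stability region of either adlayer considered here. We find both regions and then deduce the phase transitions. We borrow the strategy of geometrical inequalities from Kanamori [6], and the passage from local inequalities to the Peierls condition from Holsztyński and Slawny [12].

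On a large $L\times L$ torus with $M=L^2$ sites, both models have the form

$$\mathcal H=\sum_\alpha V_\alpha N_\alpha-\mu_{\rm A}N_{\rm A}-\mu_{\rm H}N_{\rm H}. \tag{1}$$

Here A is urea (U) or (bi)sulfate (S), and $N_\alpha$ counts the pairs or trios of type $\alpha$. Positive $V_\alpha$ means repulsion, so $V=-\Phi$ in the notation of Ref. [1]. The electrode potential $E$ enters through $d\mu_{\rm X}/dE=-z_{\rm X}F$, where $z_{\rm X}$ is the electrovalence and $F$ is Faraday's constant. The quasistatic current per site is

$$i=e\,\frac{d\langle q\rangle}{dE}\,\frac{dE}{dt},\qquad q=-\frac{z_{\rm A}N_{\rm A}+z_{\rm H}N_{\rm H}}{M}. \tag{2}$$

Let $-p$ be the energy per site of the ordered adlayer, and put $\Delta=\mathcal H+pM$. The adlayer is a *ground state* if $\Delta\ge0$ for every configuration on every large torus.

We call a finite set of periodic configurations with $\Delta=0$ *rigid* if there is a finite list of local patterns ("defects") with two properties. First, $\Delta$ is at least a positive constant times the number of defects. Second, the members of the set are the only defect-free configurations of the infinite lattice. In particular, there are then no other periodic ground states.

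## 2 Urea on Pt(100)

With energies in kJ/mol, our results for this system are as follows.

1. The c(2×4) adlayer is a ground state if and only if
$$\tfrac12\le\mu_{\rm U}\le35,\qquad \mu_{\rm H}\le\min\{\mu_{\rm U}/2,\;4+\mu_{\rm U}/4\}. \tag{3}$$
2. In the interior of this region the eight c(2×4) configurations form a rigid set. On the side $\mu_{\rm H}=4+\mu_{\rm U}/4$, $16<\mu_{\rm U}<35$, they form a rigid set together with the hydrogen monolayer.
3. For $-\frac14<\mu_{\rm U}<\frac12$ and $\mu_{\rm H}\le0$, a structure of coverage 1/6 is a ground state, while neither c(2×4) nor the empty lattice is. This structure is not among the phases listed for Fig. 2b of Ref. [1].

Hydrogen occupies one site of the square lattice, and urea occupies two adjacent sites with its nitrogen atoms. No site is occupied twice. Table 1 lists the interactions.

The energies are those of Ref. [1], which refers for their geometry to a figure that we have not seen. Exactly eight urea pairs are possible within distance √5. We number them by distance and resolve the two ties in favor of c(2×4). The two hydrogen–urea pairs are also ordered by distance. Our statements concern the model so defined.

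**Table 1.** Interactions. Displacements are between centers, along and across the urea axis, up to signs. The last column is explained below.

| Type | Geometry | $V$ | Plaquette shares |
|---|---|---|---|
| 1 | parallel, (0,1) | 13 | ee 8.75; cc 2.125 twice |
| 2 | parallel, (1,1) | 10 | ec 4.625 twice |
| 3 | perpendicular, (3/2,1/2) or (1/2,3/2) | 5.9 | ec 4.4; cc 1.25 |
| 4 | parallel, (2,0) | 0.5 | cc 0.25 twice |
| 5 | parallel, (0,2) | 2.5 | none |
| 6 | perpendicular, (3/2,3/2) | 3 | cc 3 |
| 7 | parallel, (1,2) | −0.25 | none |
| 8 | parallel, (2,1) | 2 | cc 2 |
| s | H at the side, (1/2,1) | 8 | eH 3.75; cH 4 |
| f | H in front, (3/2,0) | 4 | cH 2 twice |
| HH | adjacent H atoms | 2 | 1 twice |

The c(2×4) adlayer consists of horizontal molecules on the lattice generated by (2,0) and (1,2). It has one pair of type 4 and two of type 7 per molecule, so $p=\mu_{\rm U}/4$.

**Necessity.** Four structures have the following energies per site.

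- The hydrogen checkerboard has $-\mu_{\rm H}/2$.
- The hydrogen monolayer has $4-\mu_{\rm H}$.
- Horizontal molecules on the lattice generated by (3,0) and (1,2) have $-(\mu_{\rm U}+\frac14)/6$.
- Horizontal molecules at (0,0) and (0,1), repeated by (2,0) and (1,3), have one pair of type 1 and two each of types 4, 7 and 8 per cell. This gives $(17.5-2\mu_{\rm U})/6$.

Requiring each to be at least $-p$ gives Eq. (3).

For sufficiency, note that $\Delta$ is affine in $(\mu_{\rm U},\mu_{\rm H})$ and nonincreasing in $\mu_{\rm H}$. It is therefore enough to prove $\Delta\ge0$ at the vertices $A=(16,8)$, $B=(35,\frac{51}{4})$ and $C=(\frac12,\frac14)$.

**Plaquette decomposition.** A molecule meets two plaquettes in an *edge* (e) and four in a single *corner* (c). Table 1 distributes the energy of each pair among the plaquettes that both members meet. It leaves undistributed 0.75 for type 2, 0.25 for types 3 and s, and all of types 5 and 7.

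Up to symmetry, a corner consists of a molecule $u$ on the sites (−1,0), (0,0) together with the plaquette $[0,1]^2$. We call the corner *open* if (0,1) and (1,1) are empty. A molecule $w$ on (0,2), (1,2) is its *partner*. Exactly $2N_7$ corners have partners.

Put $\rho=\mu_{\rm U}/8$ and $\eta=\mu_{\rm H}/4$. For a plaquette $P$ with $n_{\rm N}$ nitrogens, $n_{\rm H}$ hydrogens and $k$ open corners, define

$$\varepsilon(P)=2\rho-\rho\,n_{\rm N}-\eta\,n_{\rm H}+(\text{shares in }P)-k/8 .$$

If $K$ is the total number of open corners, then

$$\Delta=\sum_P\varepsilon(P)+2.5N_5+\tfrac18\,[\,K+6N_2+2N_3+2N_{\rm s}-2N_7\,]. \tag{4}$$

The bracket is at least the number of open corners without a partner. To see this, consider a corner that has a partner $w$ but is not open.

- If one molecule covers both (0,1) and (1,1), it forms a type-2 pair with $u$. Each such pair arises from at most two corners.
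- Otherwise, an occupant of one of these sites forms a pair of type 2, 3 or s with $w$, on a definite side of $w$. Given the pair, there are two choices of $w$ for type 2 and one for types 3 and s. On a given side, $w$ is the partner of at most two corners.

Hence there are at most $6N_2+2N_3+2N_{\rm s}$ such corners, as required.

**The vertices A and B.** At $A$ we have $\rho=\eta=2$. At $B$ we have $\rho=4.375$ and $\eta=3.1875$. We show that $\varepsilon(P)\ge0$ at both.

Suppose $P$ contains an edge, which cancels the term $2\rho$. Any further occupant has a share with this edge at least equal to its own weight, since $8.75\ge2\rho$, $4.4>\rho$ and $3.75>\eta$. No corner in $P$ is open.

Suppose $P$ has no edge and at most two occupants. Their weights total at most $2\rho$, and a lone corner gives $\rho-\frac18>0$. With two occupants, a corner is open only if the other occupant is in front of it. The share is then 2 (hydrogen), 1.25 (type 3) or 0.25 (type 4, with $k=2$). In each case it covers $k/8$.

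In the remaining cases no corner is open, and Table 2 applies.

**Table 2.** Plaquettes with no edge and at least three occupants. The shares must total at least $\rho n_{\rm N}+\eta n_{\rm H}-2\rho$.

| Occupants | Lower bound on shares | Needed at $A$ | Needed at $B$ |
|---|---|---|---|
| HHH | 1+1 = 2 | 2 | 0.8125 |
| cHH | 2+1 = 3 | 2 | 2 |
| ccH | 1.25+2 = 3.25 | 2 | 3.1875 |
| ccc | 4.375 | 2 | 4.375 |
| HHHH | 4 | 4 | 4 |
| cHHH | 2+4+1+1 = 8 | 4 | 5.1875 |
| ccHH | 2.125+2+2+1 = 7.125 | 4 | 6.375 |
| cccH | 4.375+2+2 = 8.375 | 4 | 7.5625 |
| cccc | 8.75 | 4 | 8.75 |

To check the table, note that two adjacent corners form a pair of type 1, 3 or 4. The other two sites are then, respectively, two front sites, one front and one side site, or two side sites. Two diagonal corners have a share of at least 2, and each remaining site is adjacent to both. Three corners have types (4,1,8), (4,3,6), (3,3,8) or (1,3,6), with totals 4.375, 4.5, 4.5 and 6.375. The total for four corners is half the sum over their four triples. Thus $\Delta\ge0$ at $A$ and $B$.

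**The vertex C.** Here a particle gains at most $\frac12+4\cdot\frac14<2$ from its electrochemical potential and its attractions. Deleting a member of any pair with $V\ge2$ lowers the energy, so we may assume that only types 4 and 7 occur.

Let $S_0$ count the empty plaquettes and $S_1$ those with one occupied site. All others have exactly two occupied sites. Let $S_*$ count the plaquettes whose only occupant is a corner with a partner. Any other corner with a partner lies in a plaquette shared by a type-4 pair, so $2N_7\le4N_4+S_*$. Since $\rho=\eta=\frac1{16}$,

$$\Delta=\tfrac1{16}(2S_0+S_1)+\tfrac12N_4-\tfrac14N_7\ \ge\ \tfrac1{16}(2S_0+S_1-2S_*). \tag{5}$$

Map each plaquette counted by $S_*$ to the next plaquette along the axis of its molecule, moving away from the molecule. With $u$ and $w$ as above, the image is $P'=[1,2]\times[0,1]$.

The sites (1,0) and (1,1) are empty. The site (2,1) holds no nitrogen, being diagonal to a nitrogen of $w$. Hydrogen has no occupied nearest neighbor, so $P'$ has at most one occupant. A corner at (2,0) has no partner, since that partner would overlap $w$ or $u$. Hence $P'$ is not counted by $S_*$.

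Next, $P'$ is not the image of the plaquette above it, which meets the horizontal molecule $w$. Nor is it the image of the plaquette below it. That would require a vertical molecule ending either at (1,−1), diagonal to a nitrogen of $u$, or at (2,−1), with a partner overlapping $u$. Finally, $P'$ can be the image of the plaquette on its right only if $P'$ is empty.

Therefore $S_*\le2S_0+(S_1-S_*)$, and Eq. (5) gives $\Delta\ge0$. This proves statement 1.

**Rigidity.** The only plaquettes with $\varepsilon=0$ at both $A$ and $B$ are a lone edge, a lone type-4 pair, and HHHH. On the open segment $AB$, Eq. (4) therefore charges a positive amount for every other plaquette and for every open corner without a partner.

Consider a configuration with no such defects. If it contains one hydrogen, it is the full monolayer. Otherwise it contains a molecule, and each molecule has both type-4 neighbors and all four partners. This forces c(2×4).

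An interior point of region (3) can be written as $\lambda\mu'+(1-\lambda)\mu''-(0,\delta)$, where $\mu'$ is the midpoint of $AB$, $\mu''$ is in the region, and $\lambda,\delta>0$ are small. There $\Delta\ge\lambda\Delta(\mu')+\delta N_{\rm H}$, which also excludes the monolayer. This proves statement 2.

**The 1/6 structure.** A molecule has two partners on one side only if they form a type-4 pair, and each such pair serves at most two molecules. Hence $N_7\le N_{\rm U}+N_4$, so $\mathcal H\ge0$ at $\mu_{\rm U}=-\frac14$, $\mu_{\rm H}\le0$. The 1/6 structure attains this bound, and it ties with c(2×4) at $\mu_{\rm U}=\frac12$. By linearity it is a ground state in between. There its energy is strictly below both 0 and $-p$, which proves statement 3.

## 3 (Bi)sulfate on Rh(111)

The anions occupy a triangular lattice of unit spacing, with nearest neighbors excluded [1,3]. Pairs at distances √3, 2 and √7 have energies $V_2$, $V_3$ and $V_4$. Each *trio*, an equilateral triangle of side √3, has an additional energy $V_t$. These four energies are arbitrary real numbers.

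In a basis of unit vectors at 60°, the (√3×√7) lattice is generated by (−1,2) and (2,1). It has 15 translated and rotated copies, and

$$5p=\mu_{\rm S}-V_2-2V_4 .$$

Reference [1] gives no hydrogen interactions for this system. We take hydrogen to be ideal apart from exclusion by the anions, in either of two geometries.

- (a) Hydrogen uses the anion lattice, and is excluded from an anion's site and its six neighbors.
- (b) Hydrogen uses the on-top sites, and is excluded from the three metal atoms under an anion and the three next closest.

Put $\pi=\max(\mu_{\rm H},0)$. The hydrogen-free case is $\pi=0$. Our results are as follows.

1. The (√3×√7) adlayer is a ground state if and only if, for each row of Table 3,
$$\sigma\ge\pi G_1\ \text{ in geometry (a)},\qquad \sigma\ge\pi G_2\ \text{ in geometry (b)}. \tag{6}$$
None of the seven conditions is redundant.
2. If all seven inequalities are strict, the 15 copies form a rigid set.
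3. Let $p=\mu_{\rm H}>0$, and set $\kappa=2$ in (a) and $\kappa=1$ in (b). The hydrogen monolayer and the 15 copies form a rigid set if and only if
$$V_2-V_4<\kappa p<V_2-4V_4,\qquad p<V_3,\qquad p<V_2-V_4+V_t. \tag{7}$$

Writing $N=N_{\rm S}$, the quantities in Table 3 are

$$\begin{aligned}G_1&=M-7N+2N_2+N_3-N_t,\\ G_2&=M-6N+N_2+N_3,\\ Q&=3G_1+N_2+N_3+N_4-3N.\end{aligned}$$

**Table 3.** The seven competitors. Entries are per unit cell, and $\sigma$ is the value of $\Delta$ without hydrogen. The honeycomb and zigzag cells hold anions at (0,0) and (1,1). The other nonempty cells hold one anion.

| Structure | Cell vectors | Coverage | $G_1,G_2,N_3,N_t,Q$ | $\sigma$ |
|---|---|---|---|---|
| empty | (1,0), (0,1) | 0 | 1, 1, 0, 0, 3 | $p$ |
| √7×√7 | (2,1), (−1,3) | 1/7 | 0, 1, 0, 0, 0 | $2p-V_2+V_4$ |
| 2×3 | (2,0), (0,3) | 1/6 | 0, 1, 1, 0, −1 | $p-V_2+V_3-V_4$ |
| honeycomb | (3,0), (0,3) | 2/9 | 1, 0, 0, 0, 0 | $V_2-4V_4-p$ |
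| zigzag | (3,0), (−2,3) | 2/9 | 0, 0, 1, 0, 0 | $V_3-V_4-p$ |
| 2×√3 | (2,0), (−1,2) | 1/4 | 0, 0, 1, 0, 1 | $V_3-p$ |
| √3×√3 | (1,1), (−1,2) | 1/3 | 0, 0, 0, 2, 0 | $2(V_2-V_4+V_t-p)$ |

The core of the proof is that every configuration satisfies $G_1\ge0$, $G_2\ge0$ and

$$-\min(N_3,G_2)\ \le\ Q\ \le\ N_3+3\min(G_1,G_2). \tag{8}$$

From here on, coordinates are Cartesian.

**The quantities $G_1$ and $G_2$.** A cluster holding $n\le3$ anions is empty with indicator $1-n+\binom n2-\binom n3$.

First sum this over the hexagons formed by a site and its six neighbors. Each √3 pair lies in two hexagons, and each distance-2 pair and each trio lies in one. Thus $G_1$ is the number of empty hexagons.

Next sum over the six-site triangles of side 2 that have one fixed orientation, labeled $\pm$. Each pair at distance √3 or 2 lies in exactly one of them. This gives

$$G_2=Z^\pm+Y^\pm, \tag{9}$$

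where $Z^\pm$ counts the empty triangles and $Y^\pm$ those with all three vertices occupied. Put $Z=Z^++Z^-$ and $Y=Y^++Y^-$. Let $X$ count the triples of anions with mutual distances √3, 2 and √7.

**Lower bounds on $Q$.** Form eight-site clusters by adding to a hexagon one second neighbor of its center. There are $6M$ such clusters. Each contains 7, 5 and 2 pairs of sites at distances √3, 2 and √7, respectively. It holds $n\le3$ anions and $t\le1$ trios, and any trio lies within the hexagon. Hence

$$\sum\Big[1-n+\tbinom n2-t\Big]=6M-48N+14N_2+10N_3+2N_4-6N_t=2(Q+N_3).$$

The summand is nonnegative, and it equals 1 when the cluster holds three anions that are not a trio. Each triangle counted by $Y$ lies in three clusters, centered at the midpoints of its sides. Each triple counted by $X$ lies in at least one, because it is equivalent under lattice symmetry to $(1,0)$, $(-\frac12,-\frac{\sqrt3}2)$, $(0,\sqrt3)$. Therefore

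$$2(Q+N_3)\ge3Y+X\ge0. \tag{10}$$

Now take a distance-2 pair and one of its two sides, say anions at $(\pm1,0)$ and the upper side. If $(0,\sqrt3)$ is occupied, we obtain a triangle counted by $Y$. If one of $(\pm1,\sqrt3)$ is occupied, we obtain a triple counted by $X$. Otherwise the six-site triangle with vertices $(0,0)$, $(\pm1,\sqrt3)$ is empty.

No other pair produces the same empty triangle. Such a pair would contain one of $(\pm\frac32,\frac{\sqrt3}2)$, and these sites are adjacent to our anions. Thus $2N_3\le3Y+X+Z$. With Eqs. (9) and (10), this gives $2Q\ge-Z\ge-2G_2$.

**Upper bounds on $Q$.** We must show that the following two quantities are nonnegative:

$$\begin{aligned}B_1&=N_3+3G_1-Q=3N-N_2-N_4,\\ B_2&=N_3+3G_2-Q=6N-4N_2-N_4+3N_t.\end{aligned}$$

Each second-neighbor vector $s$ is the sum of two unit lattice vectors $d$ and $d'$. For an anion at $x$, call $\{x+s,\,x+s+d,\,x+s+d'\}$ its *slot* $s$. The six slots partition the second and fourth neighbors of $x$. The sites of a slot are mutually adjacent, so a slot holds at most one anion. Hence $2B_1$ is the number of empty slots.

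Let $c$ be the anion occupation variable, and let $s_\pm$ be $s$ rotated by ±60°. Give each slot the nonnegative weight

$$\omega(x,s)=[1-c(x+s)]\,\big[1-\tfrac12c(x+s_+)-\tfrac12c(x+s_-)\big].$$

These weights total $6N-4N_2+3N_t$. A fourth-neighbor pair $x$, $y=x+s+d$ uses slot $s$ of $x$ and slot $-s$ of $y$. Since $y-s_\mp=x+s_\pm+d$,

$$\omega(x,s)+\omega(y,-s)-1=\tfrac12\sum_\pm\big[1-c(x+s_\pm)-c(x+s_\pm+d)\big]\ge0, \tag{11}$$

by nearest-neighbor exclusion. Different pairs use different slots, so $B_2$ is at least the sum of the terms (11). This completes the proof of Eq. (8).

**The stability region.** Consider any linear form

$$\Lambda=\alpha_1G_1+\alpha_2G_2+\alpha_3N_3+\alpha_tN_t+vQ. \tag{12}$$

Its values on the rows of Table 3 are

$$\alpha_1+\alpha_2+3v,\quad\alpha_2,\quad\alpha_2+\alpha_3-v,\quad\alpha_1,\quad\alpha_3,\quad\alpha_3+v,\quad2\alpha_t .$$

If these seven numbers are nonnegative, Eq. (8) gives, for every configuration,

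$$\Lambda\ge(\alpha_2+\alpha_3-v)\min(N_3,G_2)\ge0\qquad(v\ge0),$$

$$\Lambda\ge(\alpha_3+v)N_3+(\alpha_1+\alpha_2+3v)\min(G_1,G_2)\ge0\qquad(v\le0).$$

So $\Lambda$ is nonnegative on all configurations exactly when it is nonnegative on the seven structures.

Comparing coefficients shows that, without hydrogen, $\Delta=\Lambda$ with $v=V_4$ and

$$\alpha_1=V_2-4V_4-p,\quad\alpha_2=2p-V_2+V_4,\quad\alpha_3=V_3-V_4-p,\quad\alpha_t=V_2-V_4+V_t-p.$$

Minimizing over the hydrogen subtracts $\pi$ for each site available to it. In geometry (a) there are $G_1$ such sites, so $\alpha_1$ becomes $\alpha_1-\pi$. In geometry (b) there are $Z^+=G_2-Y^+$, so $\alpha_2$ becomes $\alpha_2-\pi$ and a term $\pi Y^+\ge0$ is added. That term vanishes on all seven structures. This proves Eq. (6). Below, the $\alpha$'s include these shifts.

The five coefficients in Eq. (12) can be varied independently. With $\alpha_t>0$, the choices

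$$(\alpha_1,\alpha_2,\alpha_3,v)=(1,1,2,-1),\ (2,-1,2,0),\ (1,1,1,3),\ (-1,2,1,0),\ (1,4,-1,2),\ (4,4,1,-2)$$

violate the first six conditions one at a time. Only the seventh condition involves $\alpha_t$. This proves statement 1.

**Rigidity.** Take as defects the empty slots, the nonzero terms (11), the distance-2 pairs and the trios. We claim that a defect-free configuration containing an anion is a copy of (√3×√7).

All slots are filled and there are no trios, so some fourth-neighbor pair exists. By symmetry take it to be $0$ and $y=(\frac52,\frac{\sqrt3}2)$, and put $a=(0,\sqrt3)$. Equality in Eq. (11) requires an anion at $a$ or at $(1,\sqrt3)$. The latter site is at distance 2 from the origin, so $a$ is occupied. Likewise $y-a$ is occupied. The pairs $(a,y)$ and $(0,y-a)$ are mirror images of the first pair, so repeating the argument fills both columns $\mathbb Za$ and $y+\mathbb Za$.

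Now consider the slot $(-\frac32,\frac{\sqrt3}2)$ of the origin. An anion at $(-\frac32,\frac{\sqrt3}2)$ would complete a trio, and one at $(-2,\sqrt3)$ would be at distance 2 from $a$. Hence $(-\frac52,\frac{\sqrt3}2)$ is occupied, which starts the next column. Continuing in both directions produces the whole lattice, and exclusion leaves no room for further anions. This proves the claim.

The sum $B_1+B_2+N_3+N_t+G_1$ has the form (12). If all seven inequalities are strict, a small positive multiple of this sum can be subtracted from $\Lambda$ without violating them. Thus $\Delta$ controls all the defects above, as well as the empty hexagons. The latter rule out the anion-free configurations, and (√3×√7) leaves no site for hydrogen. This proves statement 2.

If $p=\mu_{\rm H}>0$, then $\alpha_1+\alpha_2+3v=0$, and Eq. (12) becomes

$$\Lambda=\tfrac13\alpha_1B_1+\tfrac13\alpha_2B_2+(V_3-p)N_3+\alpha_tN_t .$$

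Conditions (7) say that these four coefficients are positive. In addition, each available site without hydrogen costs $\mu_{\rm H}$, so rigidity follows. Conversely, if one coefficient is not positive, a nonempty structure in Table 3 has $\Delta\le0$ once filled with hydrogen. This proves statement 3.

## 4 The voltammetric peak at low temperature

Let $\beta=1/RT$. Set $(g,\Theta)=(8,\frac14)$ for urea and $(15,\frac15)$ for (bi)sulfate, and suppose that $z_{\rm H}-z_{\rm A}\Theta>0$. For urea this number is 5/4 [1]. The following statements hold for sufficiently large $\beta$. The threshold and the constant $b>0$ depend on the parameters.

1. At each interior point of region (3) or (6) there are exactly $g$ extremal periodic Gibbs states, each close to one copy of the adlayer.
2. Let a fixed scan line cross, at $E=E_0$, the hydrogen boundary described in statement 2 of Sec. 2 or statement 3 of Sec. 3. Then a first-order transition occurs at $E_*=E_0+O(e^{-b\beta})$. There $\langle q\rangle$ jumps by $\delta q=z_{\rm H}-z_{\rm A}\Theta+O(e^{-b\beta})$.
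3. Put $\xi=\beta FM(E-E_*)$. As $L\to\infty$ at fixed $\xi$, through multiples of 4 for urea or 5 for (bi)sulfate,
$$\frac{i}{e\beta FM\,dE/dt}\ \longrightarrow\ \frac{(\delta q)^2}{4}\,\operatorname{sech}^2\frac{\xi\,\delta q+\ln g}{2}. \tag{13}$$

The Peierls condition requires that, for each $r$, $\Delta$ be at least a positive constant times the number of sites whose $r$-neighborhood matches none of the finitely many ground states. Rigidity implies this, by the argument of Ref. [12]. Each such site must lie within a bounded distance of a defect. Otherwise, compactness would yield a defect-free configuration outside the rigid set.

We use Pirogov–Sinai theory [13,14] in the following form. Consider a finite-range model with finitely many states per site, in which forbidden patterns have weight zero and the energy is affine in $E$. Suppose that at $E_0$ it satisfies the Peierls condition with finitely many periodic ground states $m$. For large $\beta$ and $E$ in a fixed neighborhood of $E_0$, there are continuously differentiable functions $f_m(E)$ with three properties.

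- Each $f_m$ and its derivative differ by $O(e^{-b\beta})$ from the energy per site of $m$ and its derivative.
- The free energy is $f=\min_mf_m$. The extremal periodic Gibbs states correspond one-to-one to the minimizing $m$, and each is a small perturbation of its $m$.
- On large commensurate tori, the partition function $\Xi_L$ satisfies $|\Xi_L-\sum_me^{-\beta Mf_m}|\le e^{-\beta Mf-b\beta L}$.

Lattice symmetries map Gibbs states to Gibbs states and permute the $g$ ordered configurations transitively. So if one ordered $m$ minimizes $f_m$, all of them do. This proves statement 1.

On the scan line, $f_{\rm H}-f_m$ has derivative $F(z_{\rm H}-z_{\rm A}\Theta)+O(e^{-b\beta})>0$ for every ordered $m$. It is $O(e^{-b\beta})$ at $E_0$. Its maximum over these $m$ therefore has a single zero $E_*$, which proves statement 2.

The ordered $f_m$ coincide for $E\ge E_*$, so they share a derivative $-Fq_{\rm A}$ at $E_*$. Write $-Fq_{\rm H}$ for the derivative of $f_{\rm H}$ there, so that $\delta q=q_{\rm A}-q_{\rm H}$. Then

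$$\Xi_L\,e^{\beta Mf(E_*)}\ \longrightarrow\ e^{q_{\rm H}\xi}+g\,e^{q_{\rm A}\xi}.$$

The left side is a positive combination of functions $e^{q\xi}$ with $q$ uniformly bounded. By Vitali's theorem its derivatives converge as well. By Eq. (2), the left side of Eq. (13) equals $\partial_\xi^2\ln\Xi_L$, and statement 3 follows.

This peak shape is the general one found by Borgs and Kotecký [14], whose theory Huckaby and Medved' applied to voltammetry [15]. The new step here is to verify its hypotheses for these two models.

## 5 Discussion

For (bi)sulfate, comparison with seven structures decides the stability of (√3×√7) against all others, for every choice of the four interactions. This places exact constraints on fitted or calculated energies.

By Eq. (7), direct and nondegenerate replacement of the hydrogen monolayer requires a fourth-neighbor attraction, $V_4<0$. With on-top hydrogen it also requires a trio repulsion, $V_t>0$, as used in Ref. [1]. With shared sites the trio term can be dropped, as $(p,V_2,V_3,V_4,V_t)=(4,5,5,-1,0)$ shows. For $V_2=0$ and $V_4=-J<0$, the choice made in Ref. [3], the exact window without a coadsorbate is $J/2\le p\le\min(4J,\,V_3,\,J+V_t)$.

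For urea, the direct boundary between c(2×4) and the hydrogen monolayer is exact for $16\le\mu_{\rm U}\le35$ kJ/mol and extends no further. Reference [1] tentatively attributed the room-temperature peak to a nearby tricritical point. That interpretation presupposes a first-order transition at lower temperature, which Sec. 4 establishes.

Our results have three limitations. The temperature threshold in Sec. 4 is not explicit, so we make no claim about room temperature, where the simulations of Ref. [1] indicate continuous ordering of urea. The urea results depend on the geometric assignment in Table 1. The (bi)sulfate results omit hydrogen–hydrogen interactions and explicit coadsorbed water.
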